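\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\bigskip\noindent{\large\bfseries #1}\par\nopagebreak\medskip}
\newcommand{\num}[1]{\medskip\noindent\textbf{#1}\ }

\title{The real Baum--Connes conjecture and an operator of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A countable discrete group $\Gamma$ satisfies the Baum--Connes conjecture \cite{BCH} when the index map
$$\mu(\Gamma) : K_j^\Gamma(\ul{E}\Gamma) \lra K_j(C_r^*(\Gamma)), \qquad j\in\Z/2,$$
is bijective. Its source is the equivariant $K$-homology, with $\Gamma$-compact supports, of the universal proper $\Gamma$-space, and its target is the $K$-theory of the reduced group $C^*$-algebra. With real scalars one obtains a second map
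$$\mu_\R(\Gamma) : KO_j^\Gamma(\ul{E}\Gamma) \lra K_j(C_r^*(\Gamma;\R)), \qquad j\in\Z/8.$$
It is this second map that matters for metrics of positive scalar curvature on spin manifolds \cite{Stolz}.

\textbf{This note gives a short proof of the theorem of Baum and Karoubi \cite{BK} that passes from the first map to the second.}

\num{THEOREM.} \textit{For every countable discrete group $\Gamma$, the bijectivity of $\mu(\Gamma)$ in both degrees implies the bijectivity of $\mu_\R(\Gamma)$ in all eight degrees.}

\medskip

The statement concerns one group at a time, so it is unaffected by the counterexamples to the general conjecture announced in \cite{OAI}. We deduce it by the five lemma from the following fact, which we prove by looking at Fourier coefficients.

\num{THEOREM.} \textit{There is a unital real $C^*$-algebra $A$, built by two semisplit extensions from the complex algebras $\C$, $C_0(\R;\C)$ and $\K$, such that the unit map $\R\to A$ has a left inverse in real Kasparov theory.}

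\medskip

The proof in \cite{BK} turns the index map into a connecting homomorphism by Paschke duality, and then applies Karoubi's descent theorem \cite{Karoubi}. Schick \cite{Schick} removed the first step by working with Kasparov products in a coefficient algebra, as we do. He uses the periodicity theorem for the line with the involution $x\mapsto -x$ to obtain an exact sequence relating real and complex $KK$-theory. He then identifies one of its maps with multiplication by $\eta\in KO_1(\R)$, and concludes from $\eta^3=0$ by an induction on derived exact couples. See \cite{MN} for a treatment in triangulated categories and \cite{AS} for a recent derivation of the sequence in $K$-theory. The proof below needs neither this sequence nor $\eta$, nor any computation of the groups $KO_j(\R)$. Periodicity enters only through the general properties of Kasparov theory listed in 1.2.

The plan of making $\R$ a retract of an algebra assembled from complex pieces is Karoubi's \cite[\S\S 7, 8, 13]{Karoubi}. He uses the $2$-sphere with the antipodal involution, and a splitting theorem for it that goes back to Atiyah \cite{A1}. We replace the functions on a hemisphere by Toeplitz operators, and the splitting can then be written down. The idea of getting a left inverse from an operator of index one is taken from \cite{A2}. The complexification of $A$ is the mirror quantum sphere of Hajac, Matthes and Szyma\'nski \cite{HMS}, who also use a complex Fredholm module of the same kind as the one in 2.4. What we add is the real form of this construction and its use for descent.

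\head{1. The index map with coefficients}

\num{1.1.} Our $C^*$-algebras are separable and real, and complex ones are regarded as real by restriction of scalars. Tensor products are spatial and taken over $\R$. Kasparov products are written $x\cdot y$.

For a $C^*$-algebra $B$ with the trivial action of $\Gamma$, the index map with coefficients in $B$ is
$$\mu_B : \underset{\Delta}{\mathrm{colim}}\ KKO_j^\Gamma(C_0(\Delta;\R),B) \lra K_j(B\otimes C_r^*(\Gamma;\R)),
\qquad \mu_B(x)=[p_\Delta]\cdot j_\Gamma(x).$$
Here $\Delta$ ranges over the $\Gamma$-compact subspaces of $\ul{E}\Gamma$, the map $j_\Gamma$ is Kasparov's reduced descent homomorphism, and $p_\Delta\in C_0(\Delta;\R)\rtimes\Gamma$ is the projection defined by a cut-off function \cite{BCH}. For $B=\R$ this is the definition of $\mu_\R(\Gamma)$.

\num{1.2.} Besides the associativity of the product, we use three standard properties of Kasparov theory. They hold over $\R$ just as over $\C$.

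\begin{enumerate}
\item[(K1)] Descent respects products. A class $y\in KKO_k(B,B')$, regarded as equivariant for the trivial actions, descends to $y\otimes 1_{C_r^*(\Gamma;\R)}$ \cite[Theorem 3.11]{Kas88}.

\item[(K2)] Tensoring with the compact operators does not change the $KKO$-equivalence class of an algebra. Tensoring with $C_0(\R;\R)$ changes it only by a shift of degree \cite{Kas80}.

\item[(K3)] Let $0\to I\to B\to Q\to 0$ be \emph{semisplit}, that is, an extension with a completely positive contractive section, and give it the trivial action. For all $\Gamma$-algebras $D$ and $D'$, applying $KKO_*^\Gamma(D',-\otimes D)$ gives a long exact sequence. Up to sign, its connecting map is the product with $\partial\otimes 1_D$, where $\partial\in KKO_{-1}(Q,I)$ depends only on the extension. Taking the trivial group and $D'=\R$ gives the same statement for $K_*(-\otimes D)$. See \cite{CS}, and for real and equivariant algebras \cite[Theorem 2.5.6]{Schroder} and \cite[\S\S 2.2, 2.3]{MN}.
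\end{enumerate}

Fix $\Gamma$, and call $B$ \emph{good} if $\mu_B$ is bijective in every degree.

\num{1.3 LEMMA.} \textit{{\upshape(a)} Suppose that $y\in KKO_k(B',B)$ and $y'\in KKO_{-k}(B,B')$ satisfy $y\cdot y'=1_{B'}$. If $B$ is good, so is $B'$.}

\textit{{\upshape(b)} If the ideal and the quotient of a semisplit extension are good, so is its middle term.}

\textit{{\upshape(c)} If $\mu(\Gamma)$ is bijective, then $\C$, $C_0(\R;\C)$ and the algebra $\K$ of compact operators on a separable complex Hilbert space are good.}

\medskip\noindent\textit{Proof.} A class $y\in KKO_k(B',B)$ acts on the source of the index map by the product with $y$, and on the target by the product with $y\otimes 1$. Write $y_*$ for both maps. By (K1),
$$\mu_B(y_*x)=[p_\Delta]\cdot j_\Gamma(x)\cdot(y\otimes 1)=y_*\mu_{B'}(x). \eqno(1)$$

(a) By (1), the map $y'_*\,\mu_B^{-1}\,y_*$ is a two-sided inverse of $\mu_{B'}$.

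(b) By (K3) and the exactness of directed colimits, the sources and the targets of the three index maps form two long exact sequences. By (1), the index maps commute with their arrows up to sign. Apply the five lemma.

(c) A Hilbert module over a complex algebra is a complex vector space, and its adjointable operators are complex linear. A representation of $C_0(\Delta;\R)$ on it therefore extends uniquely to a complex representation of $C_0(\Delta;\C)$. So the cycles and homotopies defining $KKO_j^\Gamma(C_0(\Delta;\R),\C)$ are those defining $KK_j^\Gamma(C_0(\Delta;\C),\C)$, as noted in \cite[\S 3]{Schick}. Also $\C\otimes C_r^*(\Gamma;\R)=C_r^*(\Gamma)$. Descent gives the same module and operator in the two settings, and the projection $p_\Delta$ is the same. Hence $\mu_\C=\mu(\Gamma)$, and $\C$ is good. The other two algebras are good by (K2) and (a). \hfill$\square$

\head{2. A real Toeplitz algebra and a Fredholm module of index one}

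\num{2.1.} Let $S^1\subset\C$ be the unit circle with its normalized measure. Let $H_+\subset L^2(S^1;\C)$ be the closed complex span of the functions $z^n$ with $n\geq 1$, and let $P$ be the orthogonal projection onto $H_+$. For $f\in C(S^1;\C)$, write $M_f$ for multiplication by $f$, and $T_f=PM_f|_{H_+}$ for the Toeplitz operator.

The commutator $[P,M_f]$ has finite rank when $f$ is a trigonometric polynomial, so it is compact for every $f$. Consequently $T_fT_g-T_{fg}$ is compact. Also $T_f^*=T_{\bar f}$.

\num{2.2.} We shall impose on functions on the circle the condition
$$f(-z)=\overline{f(z)}. \eqno(*)$$
Put
$$S=\{f\in C(S^1;\C) : f \mbox{ satisfies } (*)\},$$
$$A=\{(f,a)\in S\times\B(H_+) : a-T_f\in\K(H_+)\},$$
where the operators on $H_+$ are complex linear. By 2.1, $A$ is a closed real $*$-subalgebra of $C(S^1;\C)\times\B(H_+)$. Both $S$ and $A$ are separable unital real $C^*$-algebras.

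\num{2.3 PROPOSITION.} \textit{There are semisplit extensions}
$$0\lra C_0(\R;\C)\lra S\lra\C\lra 0, \eqno(\E_1)$$
$$0\lra \K(H_+)\lra A\lra S\lra 0. \eqno(\E_2)$$

\noindent\textit{Proof.} In $(\E_1)$ the quotient map is $f\mapsto f(1)$. By $(*)$, an element of its kernel also vanishes at $-1$, and restriction to the open upper half circle identifies the kernel with $C_0(\R;\C)$. A section is
$$\lambda\longmapsto t\lambda+(1-t)\bar\lambda, \qquad t(z)=(1+\mathrm{Re}\,z)/2.$$
It takes values in $S$ because $t(-z)=1-t(z)$. It is unital and completely positive, being at each point a convex combination of two unital real $*$-homomorphisms.

In $(\E_2)$ the quotient map is $(f,a)\mapsto f$. The section $f\mapsto(f,T_f)$ is unital and completely positive, since $f\mapsto T_f$ is a compression of a representation. \hfill$\square$

\num{2.4 PROPOSITION.} \textit{Let $u:\R\to A$ be the unit map. There is a class $d\in KKO_0(A,\R)$ with $[u]\cdot d=1_\R$.}

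\medskip\noindent\textit{Proof.} Let $H$ consist of the elements of $L^2(S^1;\C)$ that satisfy $(*)$. Regard $H$ and $H_+$ as real Hilbert spaces, using the real part of the inner product. An element $(f,a)$ of $A$ acts on $H$ by $M_f$ and on $H_+$ by $a$. This defines two unital $*$-representations of $A$.

For $\xi=\sum c_nz^n$, condition $(*)$ reads
$$c_{-n}=(-1)^n\,\overline{c_n}\qquad(n\in\Z).$$
So an element of $H$ is given by an arbitrary vector $P\xi\in H_+$ together with \emph{one real number} $c_0$, and $\|\xi\|^2=c_0^2+2\|P\xi\|^2$. The operator
$$F=\sqrt2\,P|_H : H\lra H_+$$
therefore vanishes on the line $\R$ of real constants, and maps its orthogonal complement isometrically onto $H_+$. Thus $FF^*=1$, and $1-F^*F$ has rank one. Moreover, for $(f,a)\in A$ the operator
$$FM_f-aF=\sqrt2\,\bigl(PM_f(1-P)+(T_f-a)P\bigr)\big|_H$$
is compact, by 2.1 and the definition of $A$.

Hence the graded space $H\oplus H_+$, with these representations and the odd self-adjoint operator $\left(\begin{smallmatrix}0&F^*\\F&0\end{smallmatrix}\right)$, is a Kasparov $(A,\R)$-module. Let $d$ be its class.

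The product $[u]\cdot d$ is represented by the same module, with only the scalars acting. That module is the direct sum of the even line $\R$ with the zero operator, which represents $1_\R$, and of its orthogonal complement. On the complement the operator is a self-adjoint unitary commuting with the scalars, so this summand is degenerate. \hfill$\square$

\medskip

Propositions 2.3 and 2.4 prove the second theorem of the introduction.

\head{3. Proof that the complex conjecture for $\Gamma$ implies the real one}

\num{3.1.} Assume that $\mu(\Gamma)$ is bijective. By 1.3(c), the algebras $\C$, $C_0(\R;\C)$ and $\K(H_+)$ are good. By 1.3(b) applied to $(\E_1)$, the algebra $S$ is good. By 1.3(b) applied to $(\E_2)$, the algebra $A$ is good. Finally, 1.3(a) with $y=[u]$ and $y'=d$ shows that $\R$ is good. This says that $\mu_\R(\Gamma)$ is bijective in every degree, with inverse
$$\mu_\R(\Gamma)^{-1}=d_*\circ\mu_A^{-1}\circ u_* .$$
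The theorem is proved. \hfill$\square$

\num{3.2 Remark.} Section 2 does not involve $\Gamma$, so the argument has other uses. Replacing each coefficient algebra $B$ by $B\otimes D$ shows that the conjecture with coefficients in a real $\Gamma$-algebra $D$ follows from the conjecture with coefficients in $\C\otimes D$, a result of \cite{Schick}. Calling $B$ good when $K_*(B\otimes D)=0$ shows that $K_*(\C\otimes D)=0$ implies $K_*(D)=0$. This is the case of separable $C^*$-algebras in the vanishing theorem that \cite{BK} quotes from \cite{Karoubi}.

\begin{thebibliography}{99}

\bibitem{AS} D. Aretz and L. Stehouwer, \emph{Super $K$-theory and group completion}, arXiv:2609.02407.

\bibitem{A1} M. F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford 17 (1966), 367--386.

\bibitem{A2} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford 19 (1968), 113--140.

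\bibitem{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. 167 (1994), 241--291.

\bibitem{BK} P. Baum and M. Karoubi, \emph{On the Baum--Connes conjecture in the real case}, Quart. J. Math. 55 (2004), 231--235; arXiv:math/0509495.

\bibitem{CS} J. Cuntz and G. Skandalis, \emph{Mapping cones and exact sequences in $KK$-theory}, J. Operator Theory 15 (1986), 163--180.

\bibitem{HMS} P. M. Hajac, R. Matthes and W. Szyma\'nski, \emph{Noncommutative index theory for mirror quantum spheres}, C. R. Math. Acad. Sci. Paris 343 (2006), 731--736; arXiv:math/0511309.

\bibitem{Karoubi} M. Karoubi, \emph{A descent theorem in topological $K$-theory}, $K$-Theory 24 (2001), 109--114; arXiv:math/0509396.

\bibitem{Kas80} G. G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR Izv. 16 (1981), 513--572.

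\bibitem{Kas88} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006), 209--259; arXiv:math/0312292.

\bibitem{OAI} OpenAI, \emph{An irrational-trace counterexample to reduced Baum--Connes} and \emph{A torsion-free counterexample to reduced Baum--Connes injectivity}, preprints, September 2026.

\bibitem{Schick} T. Schick, \emph{Real versus complex $K$-theory using Kasparov's bivariant $KK$-theory}, Algebr. Geom. Topol. 4 (2004), 333--346; arXiv:math/0311295.

\bibitem{Schroder} H. Schr\"oder, \emph{$K$-theory for real $C^*$-algebras and applications}, Pitman Research Notes in Mathematics 290, Longman, 1993.

\bibitem{Stolz} S. Stolz, \emph{Manifolds of positive scalar curvature}, in Topology of high-dimensional manifolds, ICTP Lecture Notes 9 (2002), 661--709.

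\end{thebibliography}

\end{document}
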